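\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\bm h}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\wt}{\tilde{w}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title[Metastability for the hyperbolic Cahn--Hilliard equation]{A short proof of metastability for the hyperbolic relaxation of the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Folino, Lattanzio and Mascia showed that solutions of the one-dimensional hyperbolic Cahn--Hilliard equation stay for an exponentially long time in a narrow channel around a manifold of layered states.
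We give a short, self-contained proof of their theorem.
The spectral theory and the asymptotic expansions behind the original proof are replaced by one elementary inequality on half of a layer.
The resulting estimates are sharper, and they make explicit how the width of an invariant channel depends on the parameters.
\end{abstract}

\maketitle

\section{Introduction}
Phase separation in a binary mixture is classically described by the \emph{Cahn--Hilliard equation} \cite{CH}.
If the flux needs a time $\tau>0$ to reach its equilibrium value, as proposed by Galenko \cite{Galenko}, one is led in one dimension to the \emph{hyperbolic relaxation}
\begin{equation}\label{eq:hCH}
	\tau u_{tt}+u_t=\left(-\e^2u_{xx}+F'(u)\right)_{xx},\qquad x\in(0,1),\ t>0.
\end{equation}
We impose the boundary and initial conditions
\begin{equation}\label{eq:data}
	u_x=u_{xxx}=0\ \text{ at }x=0,1,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad \int_0^1u_1\,dx=0.
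\end{equation}
The last condition makes the mass $M:=\int_0^1u\,dx$ constant in time.
The parameter $\e>0$ is small, and the potential satisfies
\begin{equation}\label{eq:F}
	F\in C^4(\R),\qquad F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F(u)>0\ \text{ for }u\neq\pm1.
\end{equation}
We set $A:=\min\sqrt{F''(\pm1)}$.

Solutions made of thin layers joining $-1$ and $+1$ evolve extremely slowly, and two methods are commonly used to prove it.
The \emph{energy approach} of Bronsard and Kohn \cite{BK} was carried over to the Cahn--Hilliard equation in \cite{BH,Grant} and to \eqref{eq:hCH} in \cite{FLM19}.
It is simple, but it gives neither a pointwise bound on the velocity of the layers nor the precise exponential rate.
For gradient flows, this rate was reached by energy methods in \cite{OR,SW}.
The \emph{dynamical approach} of Carr and Pego \cite{CP} and Fusco and Hale \cite{FH} compares the solution with approximate equilibria $u^\h$ having layers at $\h=(h_1,\dots,h_{N+1})$.
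It was developed for the Cahn--Hilliard equation in \cite{ABF,BX1,BX2} and for hyperbolic Allen--Cahn equations in \cite{FLM17}.

Folino, Lattanzio and Mascia \cite[Theorem 3.3]{FLM} applied the second method to \eqref{eq:hCH}.
They defined a \emph{slow channel} around the states $(u^\h,0)$, in which the least distance $l^\h$ between layers is at least $\e/\rho>\delta$.
Their theorem says that a solution starting inside the channel remains there for a time $T_\e$, and that
\begin{equation}\label{eq:FLM}
\begin{gathered}
	\|u-u^\h\|_{L^\infty}\leq C\e^{-5/2}e^{-Al^\h/\e},\qquad |\h'|\leq C\e^{-2}\tau^{-1/2}e^{-Al^\h/\e},\\
	T_\e\geq c\,\e^2\tau^{1/2}\bigl(l^{\h(0)}-\e/\rho\bigr)e^{A\delta/\e}.
\end{gathered}
\end{equation}
We know of no other proof of this result.
It relies on the coercivity lemmas, the residual estimates and the coordinate theorem of \cite{BX1,BX2}, and on the asymptotic analysis of $u^\h$ and its derivatives in \cite{CP,CP2}.

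The proof given here uses none of those results, and quotes only local existence for semilinear evolution equations.
It rests on three observations.
\begin{enumerate}
\item On half of a layer, the second variation of the energy is coercive on functions that vanish at the center of the layer (Lemma \ref{lem:half}).
This one inequality yields both the bounds on $u^\h$ and the coercivity of the linearized operator.
\item Near a layer, the residual of $u^\h$ is a \emph{fixed} smooth function of the stretched variable and of two first integrals, and it vanishes when these agree.
The residual estimates then follow from the mean value theorem.
\item The mass can be treated as one more orthogonality condition.
No coordinate has to be eliminated, and one triangular matrix controls both the translation modes and the layer velocities.
\end{enumerate}
The dynamical part of the proof then reduces to a single identity.

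Several ingredients are borrowed.
The states $u^\h$, the barrier function and the comparison of adjacent arcs through their first integrals come from \cite{CP}.
The orthogonality conditions and their triangular structure come from \cite{BX1,BX2}.
The energy with a mixed term, and the idea of differentiating energy minus barrier, come from \cite{FLM17,FLM}.
Coercivity for perturbations that vanish at the zeros underlies the energy gap estimates of Otto and Reznikoff \cite{OR} and of Scholtes and Westdickenberg \cite{SW}.
Lemma \ref{lem:half} is a version of that fact, proved by Jacobi's classical factorization, and we claim no novelty for it.

One point in the statement requires care.
The channel depends on a width $\Gamma$ and on an exponent $\theta$.
The proof in \cite{FLM} takes $\Gamma$ to grow as $\e\to0$, although this is not displayed in the theorem.
We prove the theorem in that form, for a range of $\Gamma$ that starts lower and with better powers of $\e$.
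We also prove \eqref{eq:FLM} with $\Gamma$, $C$ and $c$ all independent of $\e$.
In that case, if $\theta>1$, the solution stays in the channel of width $2\Gamma$, and we show that it need not stay in the channel of width $\Gamma$.

Section \ref{sec:prelim} contains the construction of $u^\h$ and all the static estimates.
Section \ref{sec:slow} contains the main result, Theorem \ref{thm:main}, and its proof.
Section \ref{sec:theta}, which is not needed for that proof, justifies the last claim above.

\section{Preliminaries}\label{sec:prelim}
Fix $N\in\mathbb N$, $\delta\in(0,1/(N+1))$ and a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.
The positive constants $C,c$ depend only on $F,\chi,N,\delta$.
We assume $0<\e<\e_0$, with $\e_0$ small in terms of the same data, and $o(1)$ refers to $\e\to0$.
The norm and the scalar product of $L^2(0,1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $|\cdot|$ is the maximum norm of a vector.
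We write
\[
	\tilde f(x):=\int_0^xf(s)\,ds,\qquad \mu(u):=-\e^2u_{xx}+F'(u),\qquad \omega:=e^{-A\delta/\e}.
\]

\subsection{Approximate metastable states}
For small $a\geq0$, let $Y(\cdot,a)$ solve
\[
	Y_{yy}=F'(Y),\qquad Y(0,a)=0,\qquad Y_y(0,a)=\sqrt{2(F(0)-a)}.
\]
Then $\frac12Y_y^2=F(Y)-a$ and $|Y|<1$, and $Y,Y_y,Y_{yy}$ are $C^3$ functions of $(y,a)$.
The function $\Phi:=Y(\cdot,0)$ increases from $-1$ to $1$, and since $\Phi'=\sqrt{2F(\Phi)}$,
\begin{equation}\label{eq:Phi}
	|\Phi(y)-\operatorname{sgn}y|+\Phi'(y)\leq Ce^{-A|y|}.
\end{equation}
The next two lemmas concern the side $y>0$.
Their mirror images follow on replacing $F(u)$ by $F(-u)$.

\begin{lem}\label{lem:half}
There exist $c_0>0$ and $L_0\geq1$ such that, if $L\geq L_0$ and $|V-F''(\Phi)|\leq c_0$ on $(0,L)$, then
\begin{equation}\label{eq:half}
	\int_0^L\left(z'^2+Vz^2\right)dy\geq c_0\|z\|^2_{H^1(0,L)}\qquad\text{whenever }z(0)=0.
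\end{equation}
If moreover $z\in H^2(0,L)$, then
\begin{equation}\label{eq:bvp}
	\|z\|_{H^2(0,L)}\leq C\bigl(|z'(L)|+\|z''-Vz\|_{L^2(0,L)}\bigr).
\end{equation}
\end{lem}
\begin{proof}
It suffices to prove \eqref{eq:half} for $V=F''(\Phi)$, with $2c_0$ in place of $c_0$.
If this fails, there are $L_n\to\infty$ and $z_n$ with $z_n(0)=0$, $\|z_n\|_{H^1(0,L_n)}=1$ and $\limsup\int_0^{L_n}(z_n'^2+Vz_n^2)\leq0$.
A subsequence converges on bounded intervals, uniformly and weakly in $H^1$, to some $z\in H^1_0(0,\infty)$.
Since $V\to F''(1)$ at infinity,
\[
	\int_0^{L_n}\bigl(V-F''(1)\bigr)z_n^2\longrightarrow\int_0^\infty\bigl(V-F''(1)\bigr)z^2.
\]
The function $q:=\Phi''/\Phi'$ is bounded and satisfies $q'+q^2=V$.
By lower semicontinuity,
\[
	0\geq\int_0^\infty\left(z'^2+Vz^2\right)=\int_0^\infty(z'-qz)^2 .
\]
So $z$ is a multiple of $\Phi'$, and $z(0)=0$ forces $z=0$.
But then $\int_0^{L_n}(z_n'^2+F''(1)z_n^2)\to0$, a contradiction.

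The left-hand side of \eqref{eq:half} equals $z'(L)z(L)-\int_0^L(z''-Vz)z$, and $|z(L)|\leq C\|z\|_{H^1}$.
This gives \eqref{eq:bvp} for the $H^1$ norm, and then for $z''=Vz+(z''-Vz)$.
\end{proof}

\begin{lem}\label{lem:profile}
For large $L$ there is exactly one small $a=a_+(L)>0$ such that $L$ is the first positive zero of $Y_y(\cdot,a)$.
The functions $a_+$ and $P(y,L):=Y(y,a_+(L))$ are of class $C^3$, and for $-1\leq y\leq L$
\[
	|P-\Phi|+|P_L|+|P_{Ly}|+|P_{LL}|\leq Ce^{-AL},\qquad a_++|a_+'|\leq Ce^{-2AL}.
\]
\end{lem}
\begin{proof}
For small $a>0$, the function $Y(\cdot,a)$ increases until it reaches, at some $y=T(a)$, the first positive root of $F=a$.
There $Y_{yy}=F'(Y)<0$, so $T$ is $C^3$.
As $a\to0$ we have $Y(\cdot,a)\to\Phi$ in $C^1_{\rm loc}$, hence $T(a)\to\infty$.
The convergence is uniform on $[0,T(a)]$, because both functions increase and stay below $1=\Phi(+\infty)$.
Thus Lemma \ref{lem:half} applies on $(0,T(a))$ to $F''(Y)$ and to $\bar V:=\int_0^1F''(\Phi+s(Y-\Phi))\,ds$.

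If $T'(a)=0$, then $z=Y_a$ solves $z''=F''(Y)z$ with $z(0)=z'(T(a))=0$.
By \eqref{eq:bvp} it vanishes, which is absurd since $z'(0)\neq0$.
So $T$ is invertible, and $a_+=T^{-1}$.

The functions $P-\Phi$, $P_L$ and $P_{LL}$ vanish at $y=0$.
Differentiating the equation and the identity $P_y(L,L)=0$ in $L$, we find
\begin{align*}
	z&=P-\Phi: & z''&=\bar Vz, & z'(L)&=-\Phi'(L);\\
	z&=P_L: & z''&=F''(P)z, & z'(L)&=-F'(P)|_{y=L};\\
	z&=P_{LL}: & z''&=F''(P)z+F'''(P)P_L^2, & z'(L)&=-2F''(P)P_L|_{y=L}.
\end{align*}
Apply \eqref{eq:Phi} and \eqref{eq:bvp} to the three lines in this order.
Each time $\|z\|_{H^2(0,L)}\leq Ce^{-AL}$, so $|z|+|z'|\leq Ce^{-AL}$ on $[0,L]$, and on $[-1,0]$ by Gronwall's lemma.
Finally, at $y=L$ we have $1-P\leq Ce^{-AL}$, $a_+=F(P)$ and $a_+'=F'(P)P_L$.
\end{proof}

Let $a_-(L)$ be the value given by the mirror statement.
For $\h\in\R^{N+1}$, put $h_0:=-h_1$, $h_{N+2}:=2-h_{N+1}$ and
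\[
	l_j:=h_j-h_{j-1},\qquad l^\h:=\min_{1\leq j\leq N+2}l_j,\qquad L_j:=\frac{l_j}{2\e}.
\]
\emph{From now on $l^\h>\delta$.}
Let $\alpha^j:=a_+(L_j)$ for even $j$ and $\alpha^j:=a_-(L_j)$ for odd $j$.
The intervals $I_j:=[h_j-l_j/2,\,h_j+l_{j+1}/2]$, $j=1,\dots,N+1$, tile $[0,1]$.
On $I_j$ we use the variable $y:=(x-h_j)/\e$, we set $\sigma_j:=(-1)^{j+1}$, and we define
\begin{equation}\label{eq:uh}
	u^\h(x):=U_j(y,\alpha^j,\alpha^{j+1}),\qquad U_j(y,a,b):=(1-\chi(y))\,Y(\sigma_jy,a)+\chi(y)\,Y(\sigma_jy,b).
\end{equation}
This is the approximate metastable state of \cite{CP,FLM}.
Indeed, $Y(\sigma_jy,\alpha^j)$ is the solution of $\mu(\phi)=0$ that vanishes at $h_{j-1}$ and $h_j$ and has a single extremum, close to $(-1)^j$, in between; the value of $F$ at this extremum is $\alpha^j$.
In particular, the formulas on adjacent intervals agree near their common endpoint, and
\begin{equation}\label{eq:zeros}
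	u^\h(h_j)=0\neq u^\h_x(h_j),\qquad u_x^\h(0)=u_x^\h(1)=0.
\end{equation}
We write $\partial_i:=\partial/\partial h_i$, $u^\h_i:=\partial_iu^\h$ and $\mu^\h:=\mu(u^\h)$.
The \emph{barrier function} is
\[
	\Psi(\h):=\sum_{j=1}^{N+1}\bigl(\alpha^{j+1}-\alpha^j\bigr)^2 .
\]

\begin{lem}\label{lem:uh}
The derivatives of $u^\h$ of order $k=1,2$ with respect to $(x,\h)$ are bounded by $C\e^{-k}$, and $|u^\h-\Phi(\sigma_jy)|\leq C\omega^{1/2}$ on $I_j$.
Moreover,
\begin{gather}
	\Psi^{1/2}\leq Ce^{-Al^\h/\e}\leq C\omega,\qquad |\partial_i\Psi|\leq C\e^{-1}\omega\,\Psi^{1/2},\label{eq:Psi}\\
	\|\mu_x^\h\|\leq C\e^{-1/2}\Psi^{1/2},\qquad \|\partial_i\mu^\h\|\leq C\e^{-1}\omega,\label{eq:res}\\
	\bigl|\ut_j^\h(x)-2(-1)^j\mathbf 1_{\{x>h_j\}}\bigr|\leq C\bigl(e^{-A|x-h_j|/\e}+\e^{-1}\omega^{1/2}\bigr).\label{eq:step}
\end{gather}
\end{lem}
\begin{proof}
On $I_j$, regard $u^\h$ as a function of $(y,L_j,L_{j+1})$.
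By Lemma \ref{lem:profile}, it is within $C\omega^{1/2}$ of $\Phi(\sigma_jy)$, its derivatives up to order two are bounded, and those in $L_j,L_{j+1}$ are $O(\omega^{1/2})$.
The chain rule gives the first assertion and
\[
	u^\h_j=-\mathbf 1_{I_j}u^\h_x+O(\e^{-1}\omega^{1/2})\qquad\text{on }[0,1].
\]
Integrating and using \eqref{eq:Phi}, we get \eqref{eq:step}.
Lemma \ref{lem:profile} also gives $\alpha^j+\e|\partial_i\alpha^j|\leq Ce^{-Al_j/\e}$, hence \eqref{eq:Psi}.

On $I_j$ we have $\mu^\h=m_j(y,\alpha^j,\alpha^{j+1})$, where $m_j:=-\partial_y^2U_j+F'(U_j)$.
This function is $C^3$ and independent of $\e$ and $\h$, and it vanishes if $|y|\geq1$ or $a=b$.
Therefore $|\partial_ym_j|\leq C|a-b|$ and $|\partial_am_j|+|\partial_bm_j|\leq C$.
Since $\{|y|\leq1\}$ has length $2\e$ in the variable $x$, \eqref{eq:res} follows.
\end{proof}

\subsection{Base manifold}
Let $\rho$ satisfy
\begin{equation}\label{eq:rho}
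	\delta<\frac\e\rho<\frac1{N+1},
\end{equation}
and set $\Omega_\rho:=\{\h:\ l^\h>\e/\rho\}$.
The \emph{base manifold} consists of the pairs $(u^\h,0)$ with $\h\in\Omega_\rho$ and $\int_0^1u^\h\,dx=M$.
Coordinates near it are fixed by the test functions
\[
	E_j^\h(x):=\bigl(\ut^\h_j+\ut_{j+1}^\h\bigr)(x)-x\,\bigl(\ut^\h_j+\ut_{j+1}^\h\bigr)(1),\qquad j=1,\dots,N.
\]
These are the functions used in \cite{BX1,FLM}.
The definition given there has two more terms, which cancel the second derivative at $x=0,1$; they are zero by \eqref{eq:zeros}.
We collect the orthogonality conditions and the mass constraint in the map
\[
	\Lambda^\h f:=\bigl(\langle f,E_1^\h\rangle,\dots,\langle f,E_N^\h\rangle,\,f(1)\bigr)\in\R^{N+1},
\]
and we let $D^\h$ be the square matrix with columns $\Lambda^\h\ut_i^\h$.

By \eqref{eq:step}, $E_j^\h=2(-1)^j\mathbf 1_{(h_j,h_{j+1})}+o(1)$ in $L^2$, and so
\[
	D^\h_{ji}=4(-1)^{i+j}l_{j+1}\mathbf 1_{\{i\leq j\}}+o(1)\quad(j\leq N),\qquad D^\h_{N+1,i}=2(-1)^i+o(1).
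\]
Up to $o(1)$, this matrix is triangular, with bounded entries and with diagonal bounded away from zero.
Together with Lemma \ref{lem:uh}, this gives
\begin{equation}\label{eq:D}
	\|(D^\h)^{-1}\|+\|E_j^\h\|+\|\ut_j^\h\|_{L^\infty}+\e^2\|\partial_iE_j^\h\|\leq C.
\end{equation}

The linearization of $\mu$ at $u^\h$ and its quadratic form are
\[
	Sw:=-\e^2w_{xx}+F''(u^\h)w,\qquad Q(w):=\int_0^1\left(\e^2w_x^2+F''(u^\h)w^2\right)dx.
\]
Note that $Su_j^\h=\partial_j\mu^\h$, and that $u^\h_j$ satisfies Neumann conditions by \eqref{eq:zeros}.

\begin{lem}\label{lem:coercive}
If $w\in H^1(0,1)$ and $\Lambda^\h\wt=0$, then
\begin{equation}\label{eq:coercive}
	\bigl(\|\wt\|_{L^\infty}+\e\|w\|_{L^\infty}+\e^2\|w_x\|\bigr)^2\leq C\,Q(w).
\end{equation}
\end{lem}
\begin{proof}
Differentiating $u^\h(h_j)=0$ gives $u_i^\h(h_j)=-\delta_{ij}u_x^\h(h_j)$.
So we can write
\[
	w=z+p,\qquad p=\sum_{j=1}^{N+1}b_ju_j^\h,\qquad z(h_j)=0\ \text{ for all }j.
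\]
Lemma \ref{lem:half}, applied in the variable $y$ on both sides of each $h_j$, yields
\[
	Q(z)\geq c\left(\e^2\|z_x\|^2+\|z\|^2\right).
\]
The constraint reads $D^\h\bm b=-\Lambda^\h\tilde z$, so $|\bm b|\leq C\|z\|$ by \eqref{eq:D}.
By \eqref{eq:res},
\[
	Q(w)=Q(z)+\langle Sp,\,2z+p\rangle\geq Q(z)-C\e^{-2}\omega\|z\|^2\geq\tfrac12Q(z).
\]
The sum of the three norms in \eqref{eq:coercive} is at most $C(\e\|z_x\|+\|z\|)$ for $z$, and at most $C|\bm b|$ for $p$.
Both bounds are at most $C\,Q(z)^{1/2}$.
\end{proof}

\section{Slow dynamics near the base manifold}\label{sec:slow}
\subsection{Equations of motion and slow channel}
Integrating in $x$, we write \eqref{eq:hCH}--\eqref{eq:data} as
\begin{equation}\label{eq:system}
	\ut_t=\vt,\qquad \tau\vt_t+\vt=\mu(u)_x,\qquad \ut-Mx=\ut_{xx}=0\ \text{ at }x=0,1.
\end{equation}
For the pair $(\ut-Mx,\vt)$ this is a semilinear damped beam equation in $\mathcal X:=(H^2\cap H^1_0)\times L^2$.
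The linear part generates a $C_0$ semigroup with domain
\[
	\mathcal D:=\{f\in H^4:\ f=f_{xx}=0\text{ at }x=0,1\}\times(H^2\cap H_0^1).
\]
The nonlinearity $F''(\ut_x)\ut_{xx}$ is $C^1$ from $H^2$ to $L^2$, and Lipschitz on bounded sets.
By \cite[Section 6.1]{Pazy}, data in $\mathcal D$ therefore give a unique local solution, which is continuous in $\mathcal D$ and $C^1$ in $\mathcal X$.
It depends continuously on the data in $\mathcal X$, and it can be continued as long as it stays bounded in $\mathcal X$.

We say that $\ut$ has \emph{coordinates} $\h$ if $u=u^\h+w$ with $\Lambda^\h\wt=0$; in particular, $u^\h$ then has mass $M$.
For $\theta>0$ put $\kappa:=\e^\theta$ and, as in \cite{FLM},
\[
	\En:=\frac12Q(w)+\frac\tau2\|\vt\|^2+\kappa\tau\langle\wt,\vt\rangle,\qquad G:=\En-\Gamma\e^{-2}\Psi(\h).
\]
The \emph{slow channel} is
\[
	\Z^\theta_{\Gamma,\rho}:=\bigl\{(\ut^\h+\wt,\vt):\ \h\in\overline\Omega_\rho,\ \ \ut^\h(1)=M,\ \ (\wt,\vt)\in\mathcal D,\ \ \Lambda^\h\wt=0,\ \ G\leq0\bigr\}.
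\]
Its \emph{interior} is the part where $\h\in\Omega_\rho$ and $G<0$.
We assume
\begin{equation}\label{eq:small}
	(1+\tau)\e^\theta\leq\kappa_0,\qquad 0<\Gamma\leq2\omega^{-1/2},
\end{equation}
where $\kappa_0<1$ is a small constant depending only on $F,\chi,N,\delta$.
By Lemma \ref{lem:coercive}, the mixed term in $\En$ is at most $C\kappa\tau^{1/2}(Q+\tau\|\vt\|^2)$ in absolute value.
Hence, for small $\kappa_0$,
\begin{equation}\label{eq:equiv}
	\tfrac9{20}\left(Q+\tau\|\vt\|^2\right)\leq\En\leq\tfrac{11}{20}\left(Q+\tau\|\vt\|^2\right).
\end{equation}

\begin{prop}\label{prop:channel}
Assume \eqref{eq:rho} and \eqref{eq:small}, and let a solution of \eqref{eq:system} lie in $\Z^\theta_{\Gamma,\rho}$ at time $t_0$.
Then its coordinates extend to a locally unique $C^1$ function $\h(t)$ near $t_0$, and at time $t_0$
\begin{equation}\label{eq:channel}
	Q+\tau\|\vt\|^2\leq3\Gamma\e^{-2}\Psi,\qquad \|w\|_{L^\infty}\leq C\e^{-1}Q^{1/2}\leq1,\qquad |\h'|\leq C\|\vt\|.
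\end{equation}
\end{prop}
\begin{proof}
The first bound follows from \eqref{eq:equiv}.
With \eqref{eq:Psi} and \eqref{eq:small} it gives $Q^{1/2}\leq C\e^{-1}\omega^{3/4}$, so the second follows from \eqref{eq:coercive}.
The Jacobian of $\h\mapsto\Lambda^\h(\ut-\ut^\h)$ is $-D^\h$, up to entries $\langle\wt,\partial_iE_j^\h\rangle=O(\e^{-3}\omega^{3/4})$.
By \eqref{eq:D}, its inverse is bounded by $C$.
The implicit function theorem gives $\h(t)$ and $|\h'|\leq C|\Lambda^\h\vt|$, and $|\Lambda^\h\vt|\leq C\|\vt\|$ because $\vt(1)=0$.
\end{proof}

\subsection{Main result}
\begin{thm}\label{thm:main}
Let $F$ satisfy \eqref{eq:F}, and let $N\in\mathbb N$ and $\delta\in(0,1/(N+1))$.
There exist $\e_0,\kappa_0,K,C,c>0$, depending only on $F,\chi,N,\delta$, with the following property.
Let $0<\e<\e_0$, let $\rho$ satisfy \eqref{eq:rho}, let $\tau,\theta>0$ satisfy $(1+\tau)\e^\theta\leq\kappa_0$, and set
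\[
	\Gamma_1:=K\e^{1-\theta},\qquad \Gamma_2:=e^{A\delta/(2\e)}.
\]
Let $u$ solve \eqref{eq:hCH}--\eqref{eq:data}, with $(\ut_0,\ut_1)$ in the interior of $\Z^\theta_{\Gamma,\rho}$.
\begin{enumerate}
\item[(i)] If $\Gamma_1\leq\Gamma\leq\Gamma_2$, then $(\ut,\ut_t)$ stays in $\Z^\theta_{\Gamma,\rho}$ up to the time $T_\e\in(0,\infty]$ at which $l^{\h(t)}$ reaches $\e/\rho$.
\item[(ii)] If $K(1+\tau)\e\leq\Gamma\leq\Gamma_2$, then $(\ut,\ut_t)$ stays in $\Z^\theta_{2\Gamma,\rho}$ up to that time.
\end{enumerate}
In both cases, up to time $T_\e$,
\begin{equation}\label{eq:main}
	\|u-u^\h\|_{L^\infty}\leq C\Gamma^{1/2}\e^{-2}e^{-Al^\h/\e},\qquad |\h'|\leq C\Gamma^{1/2}\e^{-1}\tau^{-1/2}e^{-Al^\h/\e},
\end{equation}
and
\begin{equation}\label{eq:time}
	T_\e\geq c\,\Gamma^{-1/2}\e^2\tau^{1/2}\bigl(e^{Al^{\h(0)}/\e}-e^{A/\rho}\bigr)
	\geq cA\,\Gamma^{-1/2}\e\,\tau^{1/2}\bigl(l^{\h(0)}-\e/\rho\bigr)e^{A\delta/\e}.
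\end{equation}
\end{thm}

\begin{rem}[Comparison with {\cite[Theorem 3.3]{FLM}}]
For any fixed $\tau,\theta>0$, the conditions $(1+\tau)\e^\theta\leq\kappa_0$ and $\Gamma_1<\Gamma_2$ hold for small $\e$.
So the threshold $\theta_0$ of \cite{FLM} can be taken to be $0$.

The last step in the proof of \cite[Proposition 3.4]{FLM} requires $\Gamma\geq c\,\e^{-\theta}$ at least.
By \cite[Proposition 3.2]{FLM}, the constants $C$ and $1/c$ in \eqref{eq:FLM} then carry a factor $\Gamma^{1/2}$.
Part (i) contains this theorem, and improves each of the three powers of $\e$.

If $\Gamma=O(\e^{-1})$, then \eqref{eq:main} and \eqref{eq:time} imply \eqref{eq:FLM} with constants independent of $\e$.
By (ii), this applies to every fixed $\Gamma>0$ and every $\theta>0$.
If $\theta\leq1$ and $\Gamma\geq K$, the solution also stays in the same channel, by (i).
For $\theta>1$ and fixed $\Gamma$ this last property is false; see Section \ref{sec:theta}.
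\end{rem}

The theorem follows from a differential inequality for $G$.

\begin{prop}\label{prop:energy}
Assume \eqref{eq:rho} and \eqref{eq:small}, and put $X:=(\|\vt\|^2+\kappa Q)^{1/2}$.
At any time at which a solution of \eqref{eq:system} lies in $\Z^\theta_{\Gamma,\rho}$,
\begin{equation}\label{eq:G}
	\bigl|G'+X^2-\langle\mu_x^\h,\vt+\kappa\wt\rangle\bigr|\leq C(\kappa\tau+\kappa^{1/2})X^2+\Psi^{1/2}X.
\end{equation}
Moreover, there is $K_0=K_0(F,\chi,N,\delta)$ such that $G'\leq-\frac\kappa2G$ at such times, provided $\Gamma\geq K_0\e/\kappa$.
\end{prop}
\begin{proof}
Let $p:=\sum_jh_j'u_j^\h$ and $R:=F'(u^\h+w)-F'(u^\h)-F''(u^\h)w$.
Then
\[
	\wt_t=\vt-\tilde p,\qquad \tau\vt_t=-\vt+(\mu^\h+Sw+R)_x .
\]
Since $\wt,\vt,w_x,p_x$ vanish at $x=0,1$, integration by parts gives
\begin{align*}
	\tfrac12Q'&=-\langle(Sw)_x,\vt\rangle-\langle w,Sp\rangle+\tfrac12\langle F'''(u^\h)p,w^2\rangle,\\
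	\tfrac\tau2\bigl(\|\vt\|^2\bigr)'&=\langle(Sw)_x,\vt\rangle-\|\vt\|^2+\langle\mu_x^\h+R_x,\vt\rangle,\\
	\tau\langle\wt,\vt\rangle'&=-Q+\langle\mu_x^\h+R_x,\wt\rangle+\langle\tau(\vt-\tilde p)-\wt,\vt\rangle.
\end{align*}
Therefore
\[
	G'=-X^2+\langle\mu_x^\h,\vt+\kappa\wt\rangle+\kappa\langle\tau(\vt-\tilde p)-\wt,\vt\rangle+r,
\]
where
\[
	r:=\langle R_x,\vt+\kappa\wt\rangle+\tfrac12\langle F'''(u^\h)p,w^2\rangle-\langle w,Sp\rangle-\Gamma\e^{-2}\Psi'.
\]
By \eqref{eq:D}, \eqref{eq:coercive} and \eqref{eq:channel},
\begin{equation}\label{eq:X}
	\|\vt\|+|\h'|+\|\tilde p\|+\kappa^{1/2}\|\wt\|\leq CX.
\end{equation}
Hence the third term of $G'$ is at most $C(\kappa\tau+\kappa^{1/2})X^2$ in absolute value.
To estimate $r$, note that
\[
	R_x=\bigl[F''(u^\h+w)-F''(u^\h)-F'''(u^\h)w\bigr]u_x^\h+\bigl[F''(u^\h+w)-F''(u^\h)\bigr]w_x .
\]
Thus $|R_x|\leq C(\e^{-1}w^2+|ww_x|)$, and $\|R_x\|\leq C\e^{-3}Q$ by \eqref{eq:coercive}.
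Lemma \ref{lem:uh} gives $\e\|p\|_{L^\infty}\leq CX$, $\e\|Sp\|\leq C\omega X$ and $\e|\Psi'|\leq C\omega\Psi^{1/2}X$.
Using $Q\leq3\Gamma\e^{-2}\Psi$, $\Psi^{1/2}\leq C\omega$ and $\Gamma\leq2\omega^{-1/2}$, we obtain
\[
	|r|\leq C\bigl(\e^{-3}Q+\e^{-2}\omega Q^{1/2}+\e^{-3}\Gamma\omega\Psi^{1/2}\bigr)X\leq C\e^{-5}\omega^{1/2}\,\Psi^{1/2}X\leq\Psi^{1/2}X.
\]
This proves \eqref{eq:G}.

For small $\kappa_0$, we deduce from \eqref{eq:G}, \eqref{eq:res} and \eqref{eq:X} that
\[
	G'\leq-\tfrac34X^2+C\e^{-1/2}\Psi^{1/2}X\leq-\tfrac12X^2+\tfrac12K_0\e^{-1}\Psi
\]
for some constant $K_0$.
Since $\kappa\tau\leq1$, \eqref{eq:equiv} gives $X^2\geq\kappa\En$.
If $\Gamma\geq K_0\e/\kappa$, then $K_0\e^{-1}\Psi\leq\kappa\Gamma\e^{-2}\Psi$, and so $G'\leq-\frac\kappa2G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K:=K_0/\kappa_0$.
We prove (i) in the larger range $K_0\e/\kappa\leq\Gamma\leq2\Gamma_2$.
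Let $[0,T_\e)$ be the maximal interval on which the solution exists and its initial coordinates extend to a $C^1$ function $\h(t)\in\Omega_\rho$ with $G<0$.
By Proposition \ref{prop:channel}, $T_\e>0$.
By Proposition \ref{prop:energy},
\[
	G(t)\leq e^{-\kappa t/2}G(0)<0\qquad\text{on }[0,T_\e).
\]
The estimates \eqref{eq:main} follow from \eqref{eq:channel} and \eqref{eq:Psi}.

Suppose that $T_\e<\infty$.
By \eqref{eq:coercive} and \eqref{eq:channel}, the solution is bounded in $\mathcal X$ and $\h'$ is bounded.
So the solution continues past $T_\e$, the limit $\h(T_\e)\in\overline\Omega_\rho$ exists, and $G(T_\e)<0$.
Proposition \ref{prop:channel} extends $\h$ past $T_\e$, and maximality forces $l^{\h(T_\e)}=\e/\rho$.
The function $l^{\h(t)}$ is Lipschitz, with derivative bounded by $2|\h'|$.
By \eqref{eq:main},
\[
	\Bigl|\frac d{dt}\,e^{Al^{\h(t)}/\e}\Bigr|\leq C\Gamma^{1/2}\e^{-2}\tau^{-1/2}\qquad\text{for a.e. }t\in(0,T_\e).
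\]
Integration gives the first inequality in \eqref{eq:time}.
The second follows from the convexity of the exponential and $1/\rho>\delta/\e$.

For (ii), define $\theta_*$ by $\e^{\theta_*}=\kappa_0/(1+\tau)$, and put $\Gamma_*:=\frac{11}9\Gamma$.
By \eqref{eq:equiv}, the energies with exponents $\theta$ and $\theta_*$ differ by a factor of at most $\frac{11}9$.
Hence the datum lies in the interior of $\Z^{\theta_*}_{\Gamma_*,\rho}$, and $\Z^{\theta_*}_{\Gamma_*,\rho}\subset\Z^\theta_{2\Gamma,\rho}$.
Since $K_0\e^{1-\theta_*}=K(1+\tau)\e\leq\Gamma_*\leq2\Gamma_2$, the case already proved applies to $(\theta_*,\Gamma_*)$.
\end{proof}

\section{The role of the exponent $\theta$}\label{sec:theta}
For $\theta>1$, a channel whose width $\Gamma$ does not depend on $\e$ can be left arbitrarily fast.
So $\Gamma_1$ must depend on $\e$ in Theorem \ref{thm:main}(i) and in \cite[Theorem 3.3]{FLM}, and the channel must be enlarged in Theorem \ref{thm:main}(ii).

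\begin{prop}
Fix $\tau,\Gamma>0$ and $\theta>1$.
Let $\e$ be sufficiently small, let $\rho$ satisfy \eqref{eq:rho}, and let $\h\in\Omega_\rho$ satisfy $\ut^\h(1)=M$ and $\Psi(\h)>0$.
For every $t_0>0$ there is a datum in the interior of $\Z^\theta_{\Gamma,\rho}$, with coordinates $\h$, whose solution leaves $\Z^\theta_{\Gamma,\rho}$ before time $t_0$.
\end{prop}
\begin{proof}
Let $g:=\mu_x^\h$, a $C^2$ function with compact support in $(0,1)$.
We have
\[
	\int_{I_j}\mu^\h u_x^\h\,dx=\Bigl[F(u^\h)-\tfrac{\e^2}2(u_x^\h)^2\Bigr]_{\partial I_j}=\alpha^{j+1}-\alpha^j .
\]
On $I_j$, the function $\mu^\h$ is supported in $\{|x-h_j|\leq\e\}$, so $|\alpha^{j+1}-\alpha^j|\leq C\|\mu^\h\|_{L^\infty}\leq C\e^{1/2}\|g\|$.
With \eqref{eq:res}, this gives $c\,\e\|g\|^2\leq\Psi\leq C\e\|g\|^2$.

Take $\vt=g/2$.
For $\wt=0$ and small $\e$ we have $G<0$.
Scaling any nonzero $\wt$ with $(\wt,\vt)\in\mathcal D$ and $\Lambda^\h\wt=0$, we can therefore arrange $G=0$.
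By \eqref{eq:channel},
\[
	\kappa Q\leq C\Gamma\e^{\theta-1}\|g\|^2=o(1)\|g\|^2,
\]
so $X^2=(\frac14+o(1))\|g\|^2$.
Now \eqref{eq:G} and \eqref{eq:X} give $G'(0)=(\frac14+o(1))\|g\|^2>0$.
Hence $G(t_1)>0$ for some arbitrarily small $t_1\in(0,t_0)$.
By continuous dependence, the same holds if $(\wt,\vt)$ is multiplied by a number slightly less than $1$, and this datum lies in the interior of the channel.

It remains to see that no other coordinates $\bm k$ place the solution in the channel at time $t_1$.
Otherwise $\|u^{\bm k}-u^{\h(t_1)}\|_{L^\infty}$ would be exponentially small.
Comparing zeros by Lemma \ref{lem:uh}, so would be $|\bm k-\h(t_1)|$.
On the segment joining these two points, the Jacobian in the proof of Proposition \ref{prop:channel} equals $-D^{\bm k}+o(1)$.
Hence $\bm k=\h(t_1)$.
\end{proof}

\end{document}
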